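# Prophecy as a Cut: A Short Proof That Incremental Safety Proofs Yield Inductive Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, McMillan, Padon and Shoham proved that a safety proof combining forward reasoning, backward reasoning and prophecy can be converted into one safe inductive invariant. If the proof uses $n$ predicates of quantification depth at most $d$, the invariant has depth at most $n\cdot d$. We give a simpler proof of this theorem. By applying logical operations to safety problems componentwise, we express initiation, consecution and safety as one entailment. One premise of the prophecy rule then establishes exactly what the other assumes, so the rule reduces to a substitution followed by a cut. We also show that prophecy increases proof power using only the sentence "there are at least $n$ elements", and correct a boundary case in the original statement of this separation.

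## 1 Introduction

An inductive invariant certifies safety with a single formula, but that formula may be hard to find. Frenkel, McMillan, Padon and Shoham [5] introduced a proof system, $\mathbf{FBPI}$, that spreads the work over several simpler formulas. A proof may assume invariants it has already established, reverse the direction of time, and name a *prophecy witness*, an element that satisfies a given property throughout an error trace. Their main theorem [5, Theorem 5.6] reassembles any such proof into a safe inductive invariant and bounds its quantification depth. The theorem implies that the system is sound, and their analysis of its proof power rests on it.

The only proof we know of is the original one. It proceeds by induction on proofs, and checks initiation, consecution and safety separately. For prophecy it relies on a lemma [5, Lemma A.1] consisting of three semantic arguments, which extend states and transitions with interpretations of auxiliary symbols and transfer facts between three transition systems.

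We keep the induction and replace these arguments by an identity. A safety problem is a triple of formulas, and so is the list of requirements on its invariant. Once both are treated as objects of the same kind, the auxiliary problem that justifies a prophecy can be read as *the original problem, under the assumption that a fresh relation $m$ is an invariant for every witness*. The other premise of the rule supplies such an invariant. Substituting it for $m$ discharges the assumption.

Our contributions are:

- A short proof of the conversion theorem, for the same proof system, invariant and bound. It takes a few lines of first-order reasoning per rule and does not mention states or traces.
- A simpler example separating proofs with prophecy from proofs without it. The example uses only equality, and we prove its lower bound in full.
- A derivation, from the same identity, of the characterization of sound prophecies as a safety problem.

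Section 2 explains the idea on an example, and Section 3 recalls the proof system. Section 4 proves the conversion theorem, Section 5 treats proof power, and Section 6 discusses earlier work. Appendix A contains two proofs that the conversion theorem does not need.

## 2 Overview

Consider the dealer protocol of [5, Section 2.3]. A fixed relation $a(x)$ marks the active teams, and $d(x,y)$ says that the dealer of team $x$ holds token $y$. At the start, some team is inactive and every dealer holds every token. Only active dealers can lose tokens. A state is bad if every dealer is missing a token. Write $\iota$, $\tau$ and $\beta$ for the initial, transition and bad-state formulas.

A proof with the prophecy $\varphi(x)=\neg a(x)$ has two parts. One part fixes an inactive team $w$ and proves safety using the invariant $\psi(w)=\forall y.\,d(w,y)$. The other shows that fixing such a team is legitimate. It adds a fresh relation $m$, constrains it, and proves the resulting problem safe using $\xi=\exists x.\,\neg a(x)\wedge m(x)$. Compare what the first part proves with what the second assumes, in each case for all $x$:

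| Given | Proved about $\psi$ | Assumed about $m$ |
|---|---|---|
| $\iota$ | $\varphi(x)\to\psi(x)$ | $\varphi(x)\to m(x)$ |
| $\tau$ | $\varphi(x)\wedge\varphi'(x)\to(\psi(x)\to\psi'(x))$ | $\varphi(x)\wedge\varphi'(x)\to(m(x)\to m'(x))$ |
| $\beta$ | $\varphi(x)\to\neg\psi(x)$ | $\varphi(x)\to\neg m(x)$ |

Replacing $m$ by $\psi$ turns each assumption into a proved fact. Hence $\exists x.\,\neg a(x)\wedge\forall y.\,d(x,y)$ is a safe inductive invariant of the protocol itself. This argument does not depend on the example or on the row, and the notation of Section 4 lets us state it once.

## 3 Preliminaries

We work in first-order logic with equality. A vocabulary $\Sigma$ has a disjoint primed copy $\Sigma'$. The formula $\varphi'$ is $\varphi$ with its symbols primed, and $\tau^{-1}$ is $\tau$ with primed and unprimed symbols exchanged. Variables are never primed. We write $\alpha\Rightarrow\gamma$ when $\alpha\to\gamma$ is valid, for all values of its free variables, and $\equiv$ for entailment in both directions. The *depth* of a formula is its maximal nesting of quantifiers.

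We use the ordinary *substitution rule*: a valid formula stays valid when constants are uniformly replaced by variables, or relation symbols by formulas. This holds because a valid formula is true under every interpretation of its symbols, including the one given by their replacements. All substitutions rename bound variables to avoid capture.

A *safety problem* over $\Sigma$ is a triple $\Pi=(\iota,\tau,\beta)$ of sentences, with $\iota,\beta$ over $\Sigma$ and $\tau$ over $\Sigma\uplus\Sigma'$. An *error trace* is a finite nonempty sequence of $\Sigma$-structures on a common domain that starts in $\iota$, takes $\tau$-steps and ends in $\beta$. The problem is *safe* if it has no error trace. A *safe inductive invariant* is a $\Sigma$-sentence $I$ such that

$$\iota\Rightarrow I,\qquad I\wedge\tau\Rightarrow I',\qquad I\Rightarrow\neg\beta .$$

A problem that has one is safe, by induction along traces.

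The remaining definitions are those of [5]. For a $\Sigma$-formula $\varphi(x)$, a fresh constant $w$ and a fresh unary relation $m$, let

$$\Pi^w_\varphi=\big(\iota\wedge\varphi(w),\ \ \varphi(w)\wedge\tau\wedge w'=w\wedge(\varphi(w))',\ \ \beta\wedge\varphi(w)\big),$$

$$\begin{aligned}\Pi^{\mathrm{sound}}_\varphi=\big(\ &\iota\wedge\forall x.\,(\varphi(x)\to m(x)),\\ &\tau\wedge\forall x.\,(m(x)\wedge\varphi(x)\wedge\varphi'(x)\to m'(x)),\\ &\beta\wedge\forall x.\,(\varphi(x)\to\neg m(x))\ \big).\end{aligned}$$

These are problems over $\Sigma\cup\{w\}$ and $\Sigma\cup\{m\}$, respectively.

**Definition 3.1.** An $\mathbf{FBPI}$-proof $P$ is a finite tree of safety problems built with the rules below, where $\Pi=(\iota,\tau,\beta)$. The last column defines the sentence $\operatorname{Inv}(P)$ from the sentences $\xi$ and $\psi$ assigned to the proofs of the first and second premises.

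| Rule | Premises | Conclusion | Side conditions | $\operatorname{Inv}(P)$ |
|---|---|---|---|---|
| (Ind) | none | $(\iota,\tau,\neg\varphi)$ | $\iota\Rightarrow\varphi$, $\ \varphi\wedge\tau\Rightarrow\varphi'$ | $\varphi$ |
| (Cons) | $(\iota,\tau,\neg\varphi)$ | $\Pi$ | $\varphi\Rightarrow\neg\beta$ | $\xi$ |
| (Rev) | $(\beta,\tau^{-1},\iota)$ | $\Pi$ | | $\neg\xi$ |
| (Inc) | $(\iota,\tau,\neg\varphi)$ and $(\iota\wedge\varphi,\ \tau\wedge\varphi\wedge\varphi',\ \beta\wedge\varphi)$ | $\Pi$ | | $\xi\wedge\psi$ |
| (Proph) | $\Pi^{\mathrm{sound}}_\varphi$ and $\Pi^w_\varphi$ | $\Pi$ | | $\xi[\psi/m]$ |

Here $\xi[\psi/m]$ replaces each atom $m(t)$ by $\psi(t):=\psi[t/w]$. Thus $\operatorname{Inv}(P)$ is always over the vocabulary of the conclusion.

The system $\mathbf{FBI}$ omits (Proph), $\mathbf{FI}$ also omits (Rev), and $\mathbf F$ also omits (Inc). A superscript $\mathbb P$ requires $\varphi\in\mathbb P$ in (Ind), and a subscript $n$ permits at most $n$ uses of (Ind). Any safe inductive invariant gives an $\mathbf F$-proof, consisting of (Ind) followed by (Cons).

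## 4 From Incremental Proofs to Inductive Invariants

### 4.1 Invariants as Entailments

**Definition 4.1.** A *triple* is like a safety problem, except that its formulas may have free variables. Connectives, quantifiers and substitutions act on triples componentwise, and $X\Rightarrow Y$ means entailment in every component. For $\Sigma$-formulas $I$ and $\varphi$, define

$$\langle I\rangle=(I,\ I\to I',\ \neg I),\qquad \Box\varphi=(\varphi,\ \varphi\wedge\varphi',\ \varphi).$$

Since everything is componentwise, first-order reasoning applies to triples unchanged. The definitions of Section 3 now read

$$I\text{ is a safe inductive invariant of }\Pi\quad\text{iff}\quad\Pi\Rightarrow\langle I\rangle,\tag{1}$$

$$\Pi^w_\varphi\ \equiv\ \Pi\wedge\Box\varphi(w)\wedge(\top,\ w'=w,\ \top),\tag{2}$$

$$\Pi^{\mathrm{sound}}_\varphi\ \equiv\ \Pi\wedge\forall x.\,\big(\Box\varphi(x)\to\langle m(x)\rangle\big).\tag{3}$$

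To check (3), note that the components of $\Box\varphi(x)\to\langle m(x)\rangle$ are the three entries in the last column of the table in Section 2.

### 4.2 The Conversion Theorem

**Theorem 4.2** ([5, Theorem 5.6]). *Let $P$ be an $\mathbf{FBPI}^{\mathbb P}$-proof of $\Pi$. Then $\operatorname{Inv}(P)$ is a safe inductive invariant of $\Pi$. If $P$ uses (Ind) $n$ times and the predicates of $\mathbb P$ have depth at most $d$, then $\operatorname{Inv}(P)$ has depth at most $n\cdot d$.*

*Proof.* By (1), we must show that the conclusion of $P$ entails $\langle\operatorname{Inv}(P)\rangle$. We use induction on $P$.

**(Ind)** The side conditions say that $(\iota,\tau,\neg\varphi)\Rightarrow\langle\varphi\rangle$.

**(Cons)** We have $\Pi\Rightarrow(\iota,\tau,\neg\varphi)\Rightarrow\langle\xi\rangle$.

**(Rev)** In the hypothesis $(\beta,\tau^{-1},\iota)\Rightarrow\langle\xi\rangle$, swap the outer components and invert the middle one. This gives $\Pi\Rightarrow(\neg\xi,\ \xi'\to\xi,\ \xi)\equiv\langle\neg\xi\rangle$.

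**(Inc)** The first hypothesis gives $\Pi\Rightarrow(\xi,\ \xi\to\xi',\ \top)$ and $\xi\Rightarrow\varphi$. The second is $\Pi\wedge\Box\varphi\Rightarrow\langle\psi\rangle$, so $\Pi\Rightarrow(\Box\xi\to\langle\psi\rangle)$. Conjoining the two consequences of $\Pi$,

$$\Pi\ \Rightarrow\ \big(\xi\wedge\psi,\ \ (\xi\to\xi')\wedge(\xi\wedge\xi'\wedge\psi\to\psi'),\ \ \xi\to\neg\psi\big)\ \Rightarrow\ \langle\xi\wedge\psi\rangle .$$

**(Proph)** Let $H=\forall x.\,(\Box\varphi(x)\to\langle\psi(x)\rangle)$. In the hypothesis $\Pi^w_\varphi\Rightarrow\langle\psi\rangle$, substitute $x$ for both $w$ and $w'$, and generalize over $x$. In the hypothesis $\Pi^{\mathrm{sound}}_\varphi\Rightarrow\langle\xi\rangle$, substitute $\psi(x)$ for $m(x)$ and $(\psi(x))'$ for $m'(x)$. The replaced symbols do not occur in $\Pi$ or $\Box\varphi(x)$, so by (2) and (3) the results are

$$\Pi\Rightarrow H\qquad\text{and}\qquad\Pi\wedge H\Rightarrow\langle\xi[\psi/m]\rangle .$$

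Cutting $H$ gives $\Pi\Rightarrow\langle\xi[\psi/m]\rangle$.

For the bound, each of $\neg\xi$, $\xi\wedge\psi$ and $\xi[\psi/m]$ has depth at most the sum of the depths of its arguments. Hence the depth of $\operatorname{Inv}(P)$ is at most the sum of the depths at the $n$ leaves. ∎

**Corollary 4.3** (Soundness). *Only safe problems are provable in $\mathbf{FBPI}$.*

*Remark 1.* The proof substitutes only for the fresh symbols, so it remains valid modulo a background theory that does not constrain them. It also applies verbatim when $x$ and $w$ are tuples and $m$ has the corresponding arity.

### 4.3 Sound Prophecies

A prophecy $\varphi(w)$ is *sound* for $\Pi$ if every error trace of $\Pi$ has an element that satisfies $\varphi$ in all of its states. We did not need this notion above, but its characterization also follows from (3), as we show in Appendix A.

**Theorem 4.4** ([5, Theorem 5.2]). *The prophecy $\varphi(w)$ is sound for $\Pi$ exactly when $\Pi^{\mathrm{sound}}_\varphi$ is safe.*

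## 5 Proof Power

Theorem 4.2 bounds what each system can prove. If $\mathbb P$ has depth at most $d$, a problem provable in $\mathbf{FBPI}^{\mathbb P}_n$ has an $\mathbf F$-proof whose predicate has depth at most $n\cdot d$. By Definition 3.1, for $\mathbf{FBI}^{\mathbb P}_n$ this predicate is a Boolean combination of at most $n$ members of $\mathbb P$, and for $\mathbf{FI}^{\mathbb P}_n$ it is a conjunction of them.

For separations we follow [5] in using the problems $\Pi_\theta=(\theta,\bot,\neg\theta)$, whose safe inductive invariants are exactly the sentences equivalent to $\theta$.

### 5.1 Incremental and Backward Steps

**Theorem 5.1** (cf. [5, Theorems 4.7 and 4.14]). *Let $n\ge1$, let $\mathbb P=\{p_1,\dots,p_n\}$ consist of nullary relations, and let $\theta=p_1\wedge\dots\wedge p_n$. Then $\Pi_\theta$ is provable in $\mathbf{FI}^{\mathbb P}_n$ and $\Pi_{\neg\theta}$ in $\mathbf{FBI}^{\mathbb P}_n$. Neither is provable in $\mathbf{FBI}^{\mathbb P}_{n-1}$, and $\Pi_{\neg\theta}$ is not provable in $\mathbf{FI}^{\mathbb P}$.*

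*Proof.* For $\Pi_\theta$, apply (Inc) with $p_1,\dots,p_{n-1}$ in turn, proving each first premise by (Ind). The remaining problem has $p_n$ as a safe inductive invariant. For $\Pi_{\neg\theta}$, apply (Rev) and do the same. The negative claims hold because $\theta$ and $\neg\theta$ depend on all $n$ atoms, and $\neg\theta$ is not equivalent to a conjunction of atoms. ∎

### 5.2 Prophecy Steps

Let $\theta_n$ be the sentence "there are at least $n$ elements", over the empty vocabulary. The following textbook fact (see [8, Chapter 3]) is proved in Appendix A.

**Lemma 5.2.** *For $n\ge2$, no sentence over the empty vocabulary of depth less than $n$ is equivalent to $\theta_n$.*

**Theorem 5.3** (cf. [5, Theorem 5.8]). *Let $\mathbb P$ consist of all sentences of depth at most 1. For $n\ge2$, the problem $\Pi_{\theta_n}$ is provable in $\mathbf{FBPI}^{\mathbb P}_n$, but in none of $\mathbf{FBPI}^{\mathbb P}_{n-1}$, $\mathbf{FBI}^{\mathbb P}$, $\mathbf{FI}^{\mathbb P}$ and $\mathbf F^{\mathbb P}$.*

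*Proof.* A proof in one of the last four systems would yield an invariant of depth at most $n-1$, contradicting Lemma 5.2.

For provability, let $\varphi_k(x)=\bigwedge_{i<k}x\ne w_i$, and note that $\theta_n\Rightarrow\exists x.\,\varphi_k(x)$ for $k\le n$. For $k=1,\dots,n-1$, apply (Proph) with $\varphi_k$ and the witness $w_k$. None of the resulting problems has transitions.

The $k$-th soundness premise has the safe inductive invariant $\exists x.\,\varphi_k(x)\wedge m(x)$. Indeed, its initial formula contains $\theta_n$ and $\forall x.\,(\varphi_k(x)\to m(x))$, and its bad-state formula contains $\forall x.\,(\varphi_k(x)\to\neg m(x))$.

The last remaining problem has the safe inductive invariant $\exists x.\,\varphi_n(x)$. Its initial states satisfy $\theta_n$, while in its bad states the $n-1$ distinct witnesses exhaust the domain. In total we have used (Ind) $n$ times, each time at depth 1. ∎

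*Remark 2.* The separation is stated in [5] for every $n>0$, but $n\ge2$ is necessary. A proof with one use of (Ind) contains no rule with two premises, so it is already an $\mathbf{FBI}$-proof. The other separations claimed for $n=1$ follow from Theorem 5.1, since no proof has zero leaves.

## 6 Related Work and Concluding Remarks

The proof system, the definition of $\operatorname{Inv}$, and the statements of Theorems 4.2 and 4.4 are due to Frenkel et al. [5]. So is the idea that $\psi$ can serve as an interpretation of $m$. Our contribution is identity (3), which makes their three arguments about extended states unnecessary. For the separation, they use an alternating sentence over $n$ relation symbols together with prophecies in alternating directions, and assert its depth lower bound without proof. Theorem 5.3 borrows the soundness invariant of their rule (Proph-Fwd), but needs no time reversal and uses one class of predicates for all $n$.

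The ingredients of our proof are familiar. Treating an invariant as an unknown relation in three implications is the basis of verification with Horn clauses [2, 6]. Expressing correctness as an implication between specifications, and substituting state functions for auxiliary variables, come from refinement mappings [1] and TLA [7]. The correspondence between time reversal and negation is classical [3]; see also [4].

Other forms of prophecy have their own elimination results. Mann et al. [9] remove prophecy and history variables from an invariant by quantifying over them. Here $m$ is a relation, so quantifying over it would leave first-order logic. Padon et al. [10] prove a cut elimination theorem for temporal prophecy, which concerns closure of the properties provable by a liveness-to-safety reduction. The cut in this paper is an ordinary first-order inference between verification conditions, and it is all that the prophecy rule of $\mathbf{FBPI}$ requires beyond substitution.

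## A Proofs

### Proof of Theorem 4.4

Say that a triple *holds along* $\sigma_0,\dots,\sigma_k$ if its first component holds in $\sigma_0$, its second on each step, and its third in $\sigma_k$. A problem holds along exactly its error traces. For an element $a$, the triple $\Box\varphi(a)$ holds exactly when $a$ satisfies $\varphi$ in every state. The triple $\langle m(a)\rangle$ never holds, since $m(a)$ would be true at the start, preserved, and false at the end.

By (3), an error trace of $\Pi^{\mathrm{sound}}_\varphi$ therefore gives an error trace of $\Pi$ along which $\Box\varphi(a)$ holds for no $a$. Conversely, given such a trace of $\Pi$, interpret $m$ in $\sigma_i$ as the set of elements that satisfy $\varphi$ in all of $\sigma_0,\dots,\sigma_i$. The initial and transition constraints on $m$ hold by construction, and the final one holds because $m$ is empty in $\sigma_k$. This is an error trace of $\Pi^{\mathrm{sound}}_\varphi$. ∎

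### Proof of Lemma 5.2

Take sets $D$ and $E$ of sizes $n-1$ and $n$. We claim that, for $k\le n-1$, tuples in $D^k$ and $E^k$ with the same equalities among their entries satisfy the same formulas of depth at most $n-1-k$. Use induction on the formula. Atoms and connectives are immediate. At a quantifier we have $k<n-1$, so both sets contain an element outside their tuple. Any extension of one tuple can then be matched in the other: a repeated entry by the corresponding entry, and a new element by a new element.

For $k=0$, the claim says that $D$ and $E$ agree on all sentences of depth less than $n$. They disagree on $\theta_n$. ∎
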